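\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{PolTrl}[theorem]{Polynomials and translations}
\newtheorem{Cubes}[theorem]{Cubes and supernilpotence}
\newtheorem{Degrees}[theorem]{Degrees}
\newtheorem{Tools}[theorem]{Four combinatorial facts}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\rk}{rk}

\title{Translations, twin groups and\\ the decidability of supernilpotence}
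\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A congruence is supernilpotent if it satisfies the higher term condition in
some dimension. For finite algebras with finitely many basic operations this
property is known to be decidable when the generated variety omits
type~$\mathbf 1$. We prove that it is decidable, in exponential time, without
any hypothesis on the variety. As in the theory of generalized quasiorders,
operations of all arities are controlled through their translations. This
leads to a characterization of supernilpotence by two conditions on the
so-called twin groups in the monoid of unary polynomial functions. It follows
that every such algebra has a largest supernilpotent congruence.
\end{abstract}

\section*{Introduction}

To recognize an equivalence relation as a congruence it is enough to test the
translations of the algebra, because the arguments of an operation can be
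changed one after another. Jakub\'{\i}kov\'a-Studenovsk\'a, P\"oschel and
Radeleczki \cite{JPR} call this property $\Xi$ and prove it for all
generalized quasiorders (see \cite{MP} for a higher-dimensional version). In
this way a question about operations of all arities becomes a question about a
single finite monoid. Here we apply this idea to a problem of commutator
theory.

A congruence $\alpha$ is \emph{supernilpotent} if Bulatov's higher commutator
$[\alpha,\dots,\alpha]$ vanishes for some number of arguments \cite{Bul,AM}.
In a finite algebra each particular number of arguments can be tested, but the
definition does not say when one may stop. This raises the following question.
\begin{quote}
\textit{Is it decidable whether a congruence of a finite algebra with finitely
many basic operations is supernilpotent?}
\end{quote}
Properties of this form can be undecidable, as Moore \cite{Moo} showed for the
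finiteness of the degree of a clone.

A Mal'cev algebra of this kind is supernilpotent exactly if it is a direct
product of nilpotent algebras of prime power order \cite{AM,Kea}, and this can
be checked. Mayr and Szendrei \cite{MS} gave a positive answer for all
congruences, provided that the generated variety omits type~$\mathbf 1$ in the
sense of \cite{HM}. To our knowledge this is the strongest earlier result, and
the general case has remained open. Without a hypothesis on the variety,
Kearnes and Szendrei \cite{KS} proved that supernilpotent congruences of
finite algebras are nilpotent, but the converse fails.

We show that the answer is always positive (Corollary~\ref{decidable}). Two
unary polynomial functions are \emph{twins} if they arise from the same term
with $\alpha$-related parameters. Twins are a basic tool in \cite{Kea} and
\cite{KS}, and one might hope that $\alpha$ is supernilpotent as soon as the
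twins of each idempotent induce a nilpotent group. This is false
(Example~\ref{five}). However, only one further condition is missing: an
element of order prime to $p$ in one twin group must have no influence on the
$p$-part of another one. The two conditions together characterize
supernilpotence (Theorem~\ref{main}).

\textsl{Section~\ref{prelim}} fixes the notation and states the combinatorial
theorems which we use. In \textsl{Section~\ref{twins}} we introduce the two
twin conditions and prove their necessity. \textsl{Section~\ref{degree}}
contains a quantitative form of $\Xi$: if translations act in a nilpotent way,
then all polynomial operations have bounded degree over $\FF_p$. The different
primes are put together in \textsl{Section~\ref{charact}}, where the main
theorem is proved. \textsl{Section~\ref{conseq}} gives some consequences, and
\textsl{Section~\ref{concl}} lists questions which remain open.

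\section{Preliminaries}\label{prelim}

Throughout, $(A,F)$ is an algebra with $2\le|A|<\infty$ and finite $F$, the
number $r\ge2$ bounds the arities of the operations in $F$, and $\alpha$ is a
congruence. The set of primes $p\le|A|$ is denoted by $\Pi$.

\begin{PolTrl}\label{poltrl}
Let $M$ be the monoid of unary polynomial functions of $(A,F)$, with product
$fg=f\circ g$, and put $L:=|M|+1$. The constant function with value $a$ is
$c_a$, and $\rk f:=|f(A)|$. A \emph{translation} is obtained from an operation
in $F$ by fixing all arguments but one. By the property $\Xi$
\cite[2.2, 3.7]{JPR}, an equivalence relation which is preserved by all
translations is a congruence.

Let $e\in M$ be idempotent. The units of the monoid $eMe$ are those of its
elements which permute $e(A)$, and all its other elements have rank less than
$\rk e$. The group of units acts faithfully on $e(A)$, so every prime divisor
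of its order lies in $\Pi$.
\end{PolTrl}

\begin{Cubes}\label{cubes}
A map $\{0,1\}^n\to A$ is an \emph{elementary cube} if it depends on at most
one coordinate and its values are $\alpha$-related. Let $g_1,\dots,g_m$ be
elementary cubes and let $t$ be a polynomial operation of suitable arity. Maps
of the form
\begin{align*}
 h&:\{0,1\}^n\to A, & h(z)&=t(g_1(z),\dots,g_m(z)),\\
 \Phi&:\{0,1\}^n\to M, & \Phi(z)&=t(\,\cdot\,,g_1(z),\dots,g_m(z))
\end{align*}
are called \emph{cubes} and \emph{$M$-cubes} of dimension $n$, respectively.
Both classes are closed under fixing coordinates, and $M$-cubes are closed
under pointwise multiplication. We write $\zero$ and $\one$ for the constant
tuples.

The congruence $\alpha$ is \emph{$k$-supernilpotent} if every cube $h$ of
dimension $k+1$ satisfies
\[
 \bigl(\forall y\in\{0,1\}^k\setminus\{\one\}:\ h(y,0)=h(y,1)\bigr)
 \implies h(\one,0)=h(\one,1).
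\]
This is the term condition which says that the $(k+1)$-ary commutator
$[\alpha,\dots,\alpha]$ is trivial \cite{Bul,AM}. We call $\alpha$
\emph{supernilpotent} if it is $k$-supernilpotent for some $k\geq 1$, and we
call $(A,F)$ supernilpotent if $A\times A$ is.

A map on $\{0,1\}^n$ is \emph{absorbing} if it is constant on
$\{0,1\}^n\setminus\{\one\}$ and takes a different value at $\one$. An
absorbing cube of dimension $k+1$ violates the above implication. An absorbing
$M$-cube yields an absorbing cube when we evaluate it at a point where its two
values differ.
\end{Cubes}

\begin{Degrees}\label{degrees}
Every map $\varphi$ from $\{0,1\}^n$ to a vector space over $\FF_p$ has a
unique representation
\[
 \varphi(z)=\sum_{X\subseteq\{1,\dots,n\}}b_X\prod_{i\in X}z_i .
\]
Its \emph{degree} is the largest $|X|$ with $b_X\ne0$. Fixing or identifying
coordinates does not increase the degree, and an absorbing map has degree $n$.
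If all values of $\varphi$ are congruent modulo a subspace, then all $b_X$
with $X\neq\emptyset$ lie in this subspace.

We say that a map $h$ on $\{0,1\}^n$ is \emph{determined by}
$\varphi_1,\dots,\varphi_K$ if $h(z)=h(z')$ whenever
$\varphi_i(z)=\varphi_i(z')$ for all $i$.
\end{Degrees}

\begin{Tools}\label{tools}
The numbers $N$, $H$ and $n$ below can be computed from $|M|$, or from $m$ and
$c$, respectively.
\begin{itemize}
\item[(a)] A product $s_1\cdots s_L$ in $M$ has two equal initial segments
$s_1\cdots s_i=s_1\cdots s_j$ with $i<j$. Hence it equals
$s_1\cdots s_i\,d\,s_{j+1}\cdots s_L$, where $d$ is the idempotent power of
$s_{i+1}\cdots s_j$.
\item[(b)] By Ramsey's theorem there is an $N$ such that every sequence of $N$
elements of $M$ contains $2L+1$ adjacent nonempty blocks whose products are
all equal to one idempotent.
\item[(c)] (Factorization forest theorem \cite{Sim}.) There is an $H$ such
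that every nonempty word over $M$ has a factorization tree of height at most
$H$. This means that the root is the word, the leaves are its letters, each
inner node is the concatenation of its children, and the children of a node
with more than two children all have the same idempotent as their product.
\item[(d)] (Finite unions theorem \cite[Section~3.4]{GRS}.) For all $m$ and
$c$ there is an $n$ such that, for every colouring of the nonempty subsets of
$\{1,\dots,n\}$ with $c$ colours, there are $m$ pairwise disjoint nonempty
sets all of whose nonempty unions have the same colour.
\end{itemize}
\end{Tools}

\section{Twin groups and absorbing cubes}\label{twins}

\begin{definitions}\label{twindef}
Two functions in $M$ are \emph{twins} if they have the form
$t(\,\cdot\,,\mathbf a)$ and $t(\,\cdot\,,\mathbf b)$, where $t$ is a
polynomial operation and $\mathbf a,\mathbf b$ are componentwise
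$\alpha$-related. The twin relation is reflexive, symmetric and compatible
with products. So its transitive closure $\approx$ is a congruence of the
monoid $M$. For an idempotent $e\in M$ put
\[
 T_e:=\{f\in M\mid f\approx e\},\qquad G_e:=eT_ee=T_e\cap eMe .
\]
Then $T_e$ is a semigroup and $G_e$ is a monoid with identity $e$.

A \emph{context} is a map $Q:M\to M$ of the form
\[
 Q(f)(x)=w\bigl(x,f(v(x))\bigr),
\]
where $v\in M$ and $w$ is a binary polynomial operation. Contexts are closed
under composition, preserve $\approx$, and send $M$-cubes to $M$-cubes. The
maps $f\mapsto ufv$ with $u,v\in M$ are contexts. For the context displayed
above we have $Q(c_a)=w(\,\cdot\,,a)$.
\end{definitions}

In a finite nilpotent group, $g_p$ denotes the $p$-part of $g$. The map
$g\mapsto g_p$ is an endomorphism, and it is given by a fixed positive power.

\begin{definition}[\textbf{the twin conditions}]\label{conditions}
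We consider the following two conditions, the second of which presupposes the
first.
\begin{itemize}
\item[(T1)] For every idempotent $e\in M$, the monoid $G_e$ is a nilpotent
group (the \emph{twin group} of $e$).
\item[(T2)] Let $d,e\in M$ be idempotents, $p\in\Pi$, and let $Q$ be a context
with $Q(d)\approx e$. Then every $g\in G_d$ of order prime to $p$ satisfies
\[
 \bigl(e\,Q(g)\,e\bigr)_p=\bigl(e\,Q(d)\,e\bigr)_p .
\]
\end{itemize}
\end{definition}

The second condition does not follow from the first.

\begin{example}\label{five}
Let $A$ be the disjoint union of $\Z_2$ and $\Z_3$, and let $\alpha$ have
these two blocks. For $y\in\Z_3$ put $x*y:=x$. For $y\in\Z_2$ put $x*y:=x+y$,
where $y$ is read as the integer $0$ or $1$ and the sum is taken in the block
of $x$. Then $\alpha$ is a congruence of $(A,*)$.

Fix the blocks of all arguments of a term. By induction, a value in $\Z_2$ is
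a linear form in the arguments from $\Z_2$, and a value in $\Z_3$ is the
leftmost argument plus a function of the arguments from $\Z_2$. So if $f\in M$
maps a block into itself, then on this block $f$ is constant or a shift
$x\mapsto x+b$, and the same alternative holds for its twins. The image of an
idempotent $e$ therefore meets each block in the whole block or in at most one
point, and $G_e$ acts on the whole blocks by shifts. Thus all $G_e$ are
abelian groups.

Now take $0,1\in\Z_2$. The function $g(x)=((x*1)*1)*1$ is a twin of $\id_A$
and has order $2$. For the context $Q(f)(x)=x*f(0)$ we have $Q(\id_A)=\id_A$,
whereas $Q(g)$ has order $6$. Hence (T2) fails for $p=3$.
\end{example}

We next show that both conditions are necessary. The constructions are the
usual ways of computing a conjunction in a semilattice, in a non-nilpotent
group, and by counting modulo two different primes (cf.\ \cite{BST}).

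\begin{proposition}\label{necessary}
Suppose that for some $n\geq 2$ there is no absorbing cube of dimension $n$.
Then {\rm(T1)} and {\rm(T2)} hold.
\end{proposition}

\begin{proof}
By \ref{cubes} there is no absorbing $M$-cube of dimension $n$. Let $e\in M$
be idempotent.

\textsc{Step 1:} \textit{$G_e$ is a group, and all its elements are twins of
$e$.} The twins of $e$ in $eMe$ form a monoid $X$. Suppose that some $f\in X$
is not a unit of $eMe$. Its idempotent power $d$ is a twin of $e$ with
$d\neq e$ and $de=ed=d$. Let $\Phi(z)$ be the product of $n$ factors, the
$i$-th of which is $e$ if $z_i=1$ and $d$ otherwise. Then $\Phi$ is an
absorbing $M$-cube, a contradiction. So $X$ is a group.

If $g\in X$ and $g'\in eMe$ is a twin of $g$, then $g^{-1}g'\in X$, hence
$g'\in X$. Every element of $G_e$ is joined to $e$ by a chain of twins, and
after multiplication by $e$ on both sides this chain lies in $eMe$. Thus
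$G_e=X$.

\textsc{Step 2:} \textit{$G_e$ is nilpotent.} Otherwise some left-normed
commutator $[g_1,\dots,g_n]$ in $G_e$ differs from $e$. Inverses in $G_e$ are
given by a fixed positive power. So, by Step~1,
$z\mapsto[g_1^{z_1},\dots,g_n^{z_n}]$ is an $M$-cube, and it is absorbing.

\textsc{Step 3:} \textit{{\rm(T2)} holds.} Suppose that $d,e,p,Q,g$ violate
(T2), and let $o$ be the order of $g$. With $g^0=d$ put
\[
 \varphi(k):=\bigl(e\,Q(g^k)\,e\bigr)_p\,\bigl(e\,Q(d)\,e\bigr)_p^{-1}
 \qquad(k\geq 0).
\]
The values of $\varphi$ generate a nontrivial $p$-group $P\le G_e$. Choose a
surjective homomorphism $\chi:P\to\Z_p$ and put $\psi:=\chi\circ\varphi$. Then
$\psi$ has period $o$. It is not constant, since $\psi(0)=0$ and its values
generate $\Z_p$.

Let $\Delta\psi(k):=\psi(k+1)-\psi(k)$. As $p\nmid o$, the polynomials
$(x-1)^n$ and $x^o-1$ have greatest common divisor $x-1$ in $\FF_p[x]$. So
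$\Delta^n\psi=0$ would imply $\Delta\psi=0$. Hence $\Delta^n\psi(k)\ne0$ for
some $k$. Since $g$ is a twin of $d$, the map
$\Phi(z):=\varphi(k+z_1+\dots+z_n)$ is an $M$-cube with values in $P$.

For any $M$-cube $\Psi$ with values in $P$ define
\[
 (\partial_i\Psi)(z):=\Psi(z)\,\Psi(z_1,\dots,z_{i-1},0,z_{i+1},\dots,z_n)^{-1}.
\]
This is again an $M$-cube with values in $P$. It equals $e$ on the face
$z_i=0$, and this property survives the application of any $\partial_j$. Thus
$\Phi':=\partial_1\cdots\partial_n\Phi$ equals $e$ outside $\one$, while
$\chi(\Phi'(\one))=\Delta^n\psi(k)\neq0$. So $\Phi'$ is absorbing, a
contradiction.
\end{proof}

\section{Translations and bounded degree}\label{degree}

In this section we assume (T1) and (T2) and fix a prime $p\in\Pi$.

\begin{definition}\label{equivp}
For $f,f'\in M$ we write $f\equiv_p f'$ if $f\approx f'$ and
\[
 \bigl(e\,Q(f)\,e\bigr)_p=\bigl(e\,Q(f')\,e\bigr)_p
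\]
for all idempotents $e$ and all contexts $Q$ with $Q(f)\approx e$. For
$a,b\in A$ we write $a\sim_p b$ if $c_a\equiv_p c_b$.
\end{definition}

\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(i)] The relation $\equiv_p$ is a congruence of the monoid $M$.
\item[\rm(ii)] If $f\equiv_p f'$ and $a\sim_p b$, then $f(a)\sim_p f'(b)$. The
relation $\sim_p$ is a congruence of $(A,F)$.
\item[\rm(iii)] If $t$ is a polynomial operation and $\mathbf a,\mathbf b$ are
componentwise $\sim_p$-related, then
$t(\,\cdot\,,\mathbf a)\equiv_p t(\,\cdot\,,\mathbf b)$.
\item[\rm(iv)] If $d$ is idempotent and $g\in G_d$ has order prime to $p$, then
$g\equiv_p d$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $\equiv_p$ is an equivalence relation. It is preserved by contexts,
because contexts preserve $\approx$ and are closed under composition. This
gives (i). The first part of (ii) follows from $c_{f(a)}=fc_a$, and the second
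part then follows from $\Xi$. For (iii) we change one parameter at a time and
use $w(\,\cdot\,,a)=Q(c_a)$. Finally, (iv) restates (T2).
\end{proof}

\begin{notation}\label{linear}
Let $R$ be the monoid algebra of $M/{\equiv_p}$ over $\FF_p$, and let $V$ be
the $\FF_p$-vector space with basis $A/{\sim_p}$. The basis vectors given by
$f\in M$ and $a\in A$ are written $[f]$ and $[a]$. By \ref{basic}(ii), the rule
$[f][a]:=[f(a)]$ makes $V$ an $R$-module. Put
\[
 I:=\operatorname{span}\{[f]-[f']\mid f\approx f'\},\qquad
 W:=\operatorname{span}\{[a]-[b]\mid (a,b)\in\alpha\}.
\]
Then $I$ is a proper two-sided ideal of $R$.
\end{notation}

The next lemma is an instance of the description of semigroup radicals in
\cite{AMSV}. We include a proof.

\begin{lemma}\label{radical}
$I^L=0$.
\end{lemma}

\begin{proof}
Since $\dim R<L$, it suffices to show that $I$ lies in the Jacobson radical,
i.e., that it annihilates every simple $R$-module $Y$. We let $M$ act on $Y$
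via $R$.

Let $m$ be the least rank of an element of $M$ which does not annihilate $Y$.
The elements of rank at most $m$ span an ideal $J$ of $R$ with $JY=Y$. Hence
some product of $L$ such elements does not annihilate $Y$. By \ref{tools}(a)
there is an idempotent $d$ of rank $m$ with $dY\ne0$. The non-units of $dMd$
have smaller rank, so they annihilate $Y$.

By (T1) and \ref{basic}(iv), $G_d$ acts on $dY$ as a $p$-group. So its space
$Y_0\subseteq dY$ of fixed vectors is nonzero. As $G_d$ is normal in the group
of units of $dMd$, the space $Y_0$ is invariant under $dMd$. For
$0\ne y\in Y_0$ we get $dY=dRy=dRd\,y\subseteq Y_0$. Thus $G_d$ acts trivially
on $dY$.

Now let $f\approx f'$ and $u,v\in M$, and put $s:=dufvd$ and $s':=duf'vd$. If
one of them, say $s$, is a unit of $dMd$, then $s^{-1}s'\in G_d$. Otherwise
both annihilate $Y$. In either case $s$ and $s'$ act in the same way on $Y$.
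For $\delta:=[f]-[f']$ this shows $dR\,\delta\,RdY=0$. Since $RdY=Y$, we have
$dR\,\delta Y=0$. If $\delta Y\neq0$, then $R\,\delta Y=Y$ and so $dY=0$, which
is false. Hence $\delta Y=0$.
\end{proof}

\begin{notation}\label{trees}
Every cube $h$ is represented by a finite rooted tree whose inner nodes carry
operations from $F$ and whose leaves carry elementary cubes. Each node $v$
computes a cube $h_v$, and the root computes $h$.

A \emph{path} is a sequence $v_0,\dots,v_m$ in which $v_{j+1}$ is a child of
$v_j$. The other children of $v_j$ are its \emph{side nodes}. Inserting the
values $h_s(z)$ of the side nodes $s$ into the operation at $v_j$ gives a
translation $\tau_j(z)$. We call $\Phi:=\tau_0\cdots\tau_{m-1}$ a \emph{path
cube}. It is an $M$-cube, and $h_{v_0}(z)=\Phi(z)(h_{v_m}(z))$.
\end{notation}

We can now pass from translations to arbitrary polynomial operations. The
counting argument is the one which shows that a nonassociative algebra is
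nilpotent if its multiplications generate a nilpotent algebra
\cite[Chapter~II]{Sch}.

\begin{proposition}\label{lowdegree}
Let $D:=Lr^{L+1}$. For every cube $h$ and every path cube $\Phi$, the maps
$z\mapsto[h(z)]\in V$ and $z\mapsto[\Phi(z)]\in R$ have degree at most $D$.
\end{proposition}

\begin{proof}
By \ref{basic}(ii), each operation in $F$ extends to a multilinear operation
on $V$. Its value lies in $W$ as soon as one argument does. By
\ref{basic}(iii), the formation of a translation from its fixed arguments
extends to a multilinear map from a power of $V$ to $R$. The value of this map
lies in $I$ as soon as one of the fixed arguments lies in $W$. Applying the
extended translation to a vector gives the value of the extended operation.

Take a tree for $h$. The elementary cube at a leaf $\ell$ has the form
$x_\ell+z_{i(\ell)}y_\ell$ with $x_\ell\in V$ and $y_\ell\in W$. By
multilinearity,
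\[
 [h(z)]=\sum_X t_X\prod_{\ell\in X}z_{i(\ell)} .
\]
Here $X$ runs through all sets of leaves, and $t_X$ is the value of the tree
when the leaves $\ell\in X$ get $y_\ell$ and the other leaves get $x_\ell$. In
this evaluation, every node with a leaf of $X$ below it has its value in $W$.

Suppose $|X|\ge r^L$. Starting at the root, always move to a child with the
largest number of leaves of $X$ below it. This number ends at $1$. It changes
only where some side node has a leaf of $X$ below it, and there it is divided
by at most $r$. So at least $L$ of the translations on this path lie in $I$,
and $t_X\in I^LV=0$ by \ref{radical}. Hence $[h(z)]$ has degree less than
$r^L$.

Now consider $\Phi=\tau_0\cdots\tau_{m-1}$. Each $[\tau_j(z)]$ depends
multilinearly on fewer than $r$ cubes, so its degree is less than $r^{L+1}$.
Its values are congruent modulo $I$, so by \ref{degrees} all its coefficients
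except the constant one lie in $I$. When the product is expanded, every term
which uses $L$ or more of these coefficients vanishes. Thus $[\Phi(z)]$ has
degree at most $D$.
\end{proof}

\section{The characterization of supernilpotence}\label{charact}

Up to and including \ref{determined} we continue to assume (T1) and (T2). Let
$\equiv$ and $\sim$ be the intersections of the relations $\equiv_p$ and
$\sim_p$ over all $p\in\Pi$. Statements (i)--(iii) of \ref{basic} carry over
to them. In view of \ref{lowdegree}, we know a cube modulo $\sim$ and a path
cube modulo $\equiv$. We are going to show that a bounded amount of such
information determines a cube exactly.

\begin{lemma}\label{long}
Let $e$ be idempotent, and let each of $u$ and $v$ be a product of $L$
elements of $T_e$. If $y,y'\in T_e$ and $y\equiv y'$, then $uyv=uy'v$.
\end{lemma}

\begin{proof}
We have $uyv\equiv uy'v$. So the elements $e\,uyv\,e$ and $e\,uy'v\,e$ of
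$G_e$ have the same $p$-part for all $p\in\Pi$, and hence they are equal.

Every $f\in T_e$ satisfies $\rk f\ge\rk(efe)=\rk e$. If $d\in T_e$ is
idempotent, then $e\in T_d$, and so $\rk d=\rk e$. By \ref{tools}(a), $u$ and
$v$ factor through such idempotents. Therefore $u$, $v$, $eu$ and $ve$ all have
rank $\rk e$. It follows that $e$ is injective on $u(A)$ and that
$v(e(A))=v(A)$.

Given $a\in A$, choose $a'$ with $v(e(a'))=v(a)$. Then
\[
 e(uyv(a))=(e\,uyv\,e)(a')=(e\,uy'v\,e)(a')=e(uy'v(a)),
\]
and injectivity yields $uyv(a)=uy'v(a)$.
\end{proof}

\begin{definition}\label{skeleton}
Fix a tree which represents a cube. A \emph{valuation} assigns to each leaf
one of the values of its elementary cube, independently of the other leaves.
It gives a value to every node and a translation to every step of a path. The
translations which different valuations give to the same step are twins.

A node $s$ is \emph{sensitive} if there are two valuations which agree on all
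leaves outside the subtree of $s$, give $\sim$-related values to $s$, and give
different values to the root. Since $\sim$ is a congruence, the parent of a
sensitive node is sensitive. So the sensitive nodes together with the root
form a tree $\Sigma$, the \emph{skeleton}.
\end{definition}

\begin{lemma}\label{fewleaves}
The skeleton has at most $r^N$ leaves, where $N$ is taken from
{\rm\ref{tools}(b)}.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_m$ be a path in $\Sigma$ which starts at the root. Call $v_j$
($j<m$) a \emph{fork} if it has a sensitive side node. It suffices to show
that there are fewer than $N$ forks.

Assume the contrary. Cut the word $\tau_0(\zero)\cdots\tau_{m-1}(\zero)$ in
front of each fork, and apply \ref{tools}(b) to the products of the pieces
which begin with a fork. We obtain $2L+1$ adjacent segments, each beginning
with a fork, whose products at $\zero$ are all equal to one idempotent $e$.
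Under any valuation the products of these segments lie in $T_e$.

Let $s$ be a sensitive side node of the first node of the middle segment, and
take two valuations which witness this. They give the same value to $v_m$ and
the same translation to every other step of the path. By \ref{basic}(iii) the
two products $y,y'$ of the middle segment satisfy $y\equiv y'$. By \ref{long}
the product of all $2L+1$ segments is the same for both valuations. So the
root gets the same value, a contradiction.
\end{proof}

\begin{proposition}\label{determined}
There is a number $K$, computable from $|A|$ and $r$, such that every cube is
determined by at most $K$ maps, each of which is an $\FF_p$-valued map of
degree at most $D$ for some $p\in\Pi$.
\end{proposition}

\begin{proof}
Fix a tree for the cube $h$. By a \emph{datum} we mean one of the maps
\[
 z\mapsto z_i,\qquad z\mapsto h_s(z)/{\sim},\qquad z\mapsto\Phi(z)/{\equiv},
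\]
where $s$ is a node and $\Phi$ is a path cube. Taking coordinates in $V$ and
$R$, we see from \ref{lowdegree} that each datum is determined by at most
$|\Pi|\,|M|$ maps of the required kind. So it is enough to determine $h$ by a
bounded number of data.

\textsc{Step 1:} \textit{Changing the values outside the skeleton.} A
\emph{border node} is a node outside $\Sigma$ whose parent lies in $\Sigma$.
The subtrees of different border nodes are disjoint. For each border node $s$
and each $\sim$-class which contains a value of $h_s$, fix a valuation of the
subtree of $s$ which gives $s$ a value in this class. Let $h^*_s(z)$ be the
value thus chosen in the class of $h_s(z)$. Then $h_s^*(z)\sim h_s(z)$, and
$h_s^*$ is determined by one datum.

Starting from the valuation given by $z$, replace the valuations of these
subtrees by the chosen ones, one border node after another. No border node is
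sensitive, so the value of the root never changes. Hence $h(z)$ can be
computed with $h_s^*(z)$ in place of $h_s(z)$ at all border nodes.

\textsc{Step 2:} \textit{Cutting the skeleton into paths.} Call a node of
$\Sigma$ \emph{special} if its number of children in $\Sigma$ is not $1$. By
\ref{fewleaves} there are at most $2r^N$ special nodes. The remaining nodes of
$\Sigma$ lie on at most $2r^N$ paths, each of which ends in a special node and
has only border nodes as side nodes.

For such a path, or a part of it, with path cube $\Phi$, let $\Phi^*$ be the
product of the translations formed with the values $h_s^*$. By
\ref{basic}(i),(iii) we have $\Phi^*(z)\equiv\Phi(z)$. Evaluating $\Sigma$
from the leaves to the root, we see that $h$ is determined by the following:
the maps $\Phi^*$ of the above paths, the maps $h_s^*$ for the border children
of special nodes, and one coordinate $z_i$ for each special node which is a
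leaf of the whole tree. It remains to determine each $\Phi^*$ by a bounded
number of data.

\textsc{Step 3:} \textit{A single path.} Take a factorization tree of height
at most $H$ for the word $\tau_0(\zero)\cdots\tau_{m-1}(\zero)$ of the path,
see \ref{tools}(c). Each of its nodes corresponds to a part of the path, with
path cube $\Psi$, say. Put $K_0:=r$ and $K_{i+1}:=2LK_i+1$. We show by
induction that $\Psi^*$ is determined by at most $K_i$ data if the node has
height at most $i$.

A single translation is determined by the maps $h_s^*$ of its side nodes, so
the claim holds for $i=0$. The induction step is clear for a node with at most
$2L$ children. Otherwise $\Psi=\Psi_1\cdots\Psi_q$ with $q>2L$, and all
$\Psi_j(\zero)$ are equal to one idempotent $e$. Then all values of all
$\Psi_j^*$ lie in $T_e$. By \ref{long}, $\Psi^*$ is determined by the first
$L$ and the last $L$ of the maps $\Psi_j^*$, together with
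\[
 z\mapsto(\Psi^*_{L+1}\cdots\Psi^*_{q-L})(z)/{\equiv}
 \;=\;(\Psi_{L+1}\cdots\Psi_{q-L})(z)/{\equiv}.
\]
The last map is a single datum. This completes the induction, and $\Phi^*$ is
determined by at most $K_H$ data.

Since $|M|\le|A|^{|A|}$, all bounds can be computed from $|A|$ and $r$.
\end{proof}

We now drop the assumptions (T1) and (T2) and state the main result.

\begin{theorem}\label{main}
For a congruence $\alpha$ of a finite algebra with finitely many basic
operations the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\alpha$ is supernilpotent.
\item[\rm(ii)] For some $n\geq 2$ there is no absorbing cube of dimension $n$.
\item[\rm(iii)] The twin conditions {\rm(T1)} and {\rm(T2)} hold.
\item[\rm(iv)] There are $K$ and $D$ such that every cube is determined by at
most $K$ maps, each of which is an $\FF_p$-valued map of degree at most $D$
for some $p\in\Pi$.
\item[\rm(v)] For every $c$ there is an $n$ such that, for any cubes
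$h_1,\dots,h_c$ of the same dimension $n'\ge n$, some $z\neq\one$ satisfies
$h_i(z)=h_i(\one)$ for all $i$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\implies$(ii) was noted in \ref{cubes}, (ii)$\implies$(iii) is
\ref{necessary}, and (iii)$\implies$(iv) is \ref{determined}.

(iv)$\implies$(v): Take $n$ from \ref{tools}(d) for $m=D+1$ and $|A|^{cK}$
colours. The cubes $h_1,\dots,h_c$ are determined by at most $cK$ maps
$\varphi_j$ as in (iv). Colour a nonempty set $X$ of coordinates by the values
of all $\varphi_j$ at the point which is $0$ on $X$ and $1$ elsewhere. Let
$X_1,\dots,X_{D+1}$ be disjoint nonempty sets whose nonempty unions all have
the same colour.

Substitute $z_i:=y_k$ for $i\in X_k$, and $z_i:=1$ for all other $i$. Each
$\varphi_j$ becomes a map on $\{0,1\}^{D+1}$ which has degree at most $D$ and
is constant outside $\one$. By \ref{degrees} it is not absorbing, so it is
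constant. Thus any $y\ne\one$ yields a point $z$ as required.

(v)$\implies$(i): Take $n$ for $c=2$. Let $h$ be a cube of dimension $n+1$
with $h(y,0)=h(y,1)$ for all $y\ne\one$. Applying (v) to the cubes
$h(\,\cdot\,,0)$ and $h(\,\cdot\,,1)$ we get some $y\neq\one$ with
\[
 h(\one,0)=h(y,0)=h(y,1)=h(\one,1).
\]
So $\alpha$ is $n$-supernilpotent.
\end{proof}

This answers the question from the Introduction.

\begin{corollary}\label{decidable}
Given the operation tables of a finite algebra and a congruence $\alpha$, one
can decide in exponential time whether $\alpha$ is supernilpotent. Moreover,
there is a computable function $k(|A|,r)$ such that every supernilpotent
congruence is $k(|A|,r)$-supernilpotent.
\end{corollary}

\begin{proof}
The monoid $M$ and the set of binary polynomial operations are subalgebras of
$A^A$ and $A^{A\times A}$, generated by the projections and the constants. The
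twin relation is the subalgebra of $A^A\times A^A$ generated by
$(\id_A,\id_A)$ and the pairs $(c_a,c_b)$ with $(a,b)\in\alpha$. These sets
have at most $|A|^{|A|^2}$ elements, and $r$ can be taken at most equal to the
length of the input. So they can be listed in exponential time. Then (T1) and
(T2) can be checked in time polynomial in the length of these lists. The bound
$k(|A|,r)$ comes from \ref{determined} and the last two implications in the
proof of \ref{main}.
\end{proof}

\section{Joins, quotients and equations}\label{conseq}

The twin conditions allow us to carry Fitting's theorem over from groups to
arbitrary finite algebras with finitely many basic operations.

\begin{corollary}\label{fitting}
The join of two supernilpotent congruences of $(A,F)$ is supernilpotent. Hence
$(A,F)$ has a largest supernilpotent congruence.
\end{corollary}

\begin{proof}
Let $\alpha$ and $\beta$ be supernilpotent and $\gamma:=\alpha\vee\beta$. We
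indicate the congruence by a superscript. Parameters can be changed one at a
time, so $\approx^\gamma$ is the join of $\approx^\alpha$ and $\approx^\beta$.

Every element of $G_e^\gamma$ is therefore joined to $e$ by a chain in $eMe$
whose steps lie in $\approx^\alpha$ or $\approx^\beta$. If $g$ is a unit of
$eMe$ and $g\approx^\alpha g'\in eMe$, then $g'\in gG_e^\alpha$, and similarly
for $\beta$. Hence $G_e^\gamma=G_e^\alpha G_e^\beta$. Both factors are
nilpotent normal subgroups of the group of units of $eMe$. By Fitting's
theorem, (T1) holds for $\gamma$.

Let $Q$ be a context with $Q(d)\approx^\gamma e$. Suppose first that $g$ has
order prime to $p$ and lies in $G_d^\alpha$ or in $G_d^\beta$. The context
\[
 Q'(f):=(e\,Q(d)\,e)^{-1}\,e\,Q(f)\,e
\]
satisfies $Q'(d)=e$. So (T2) for $\alpha$ or $\beta$ gives $Q'(g)_p=e$, that
is, $(e\,Q(g)\,e)_p=(e\,Q(d)\,e)_p$.

An arbitrary element of $G_d^\gamma$ of order prime to $p$ is a product
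$g_1g_2$ of such elements $g_1\in G_d^\alpha$ and $g_2\in G_d^\beta$. Apply the
case just treated to $g_1$ with the context $f\mapsto Q(fg_2)$, and then to
$g_2$ with $Q$. This proves (T2) for $\gamma$.
\end{proof}

\begin{corollary}\label{quotient}
If $\alpha$ is supernilpotent and $\theta\subseteq\alpha$ is a congruence, then
$\alpha/\theta$ is a supernilpotent congruence of $(A,F)/\theta$.
\end{corollary}

\begin{proof}
Every cube for $\alpha/\theta$ is the image of a cube for $\alpha$. So
condition \ref{main}(v) passes to the quotient.
\end{proof}

For Mal'cev algebras the following statements are known from
\cite{AM,IK,Kom}. No Mal'cev term is needed for them.

\begin{corollary}\label{equations}
Let $(A,F)$ be supernilpotent. Then one can decide in polynomial time whether
an equation between two polynomials over $(A,F)$ has a solution, and whether
it holds identically. The logarithm of the number of $m$-ary polynomial
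operations is bounded by a polynomial in $m$.
\end{corollary}

\begin{proof}
Fix $a\in A$, and take $n$ from \ref{main}(v) for $c=2$. The \emph{weight} of
a tuple is the number of its entries different from $a$. Let $f_1,f_2$ be
$m$-ary polynomial operations, and let $\mathbf b\in A^m$ have weight
$n'\geq n$. Replace the $j$-th of these $n'$ entries by $a$ if $z_j=0$, and
keep it if $z_j=1$. This turns $f_1$ and $f_2$ into cubes. By \ref{main}(v),
the pair $(f_1(\mathbf b),f_2(\mathbf b))$ is also attained at a tuple of
smaller weight.

Thus every pair of values is attained at one of the $O(m^{n-1})$ tuples of
weight less than $n$. It suffices to test these tuples, and a polynomial
operation is determined by its values on them.
\end{proof}

\section{Concluding remarks}\label{concl}

The finiteness of $F$ enters through the bound $r$ in \ref{lowdegree} and
\ref{fewleaves}, and it cannot be omitted from the implication
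(iii)$\implies$(i) of \ref{main}. Consider the well-known expansion of the
group $\Z_4$ by all operations $2x_1\cdots x_m$, with $\alpha=A\times A$. Its
unary polynomial functions are the maps $x\mapsto ax+b$. The only idempotents
are $\id_A$ and the constants, and all $G_e$ are $2$-groups. So (T1) and (T2)
hold, although $z\mapsto2z_1\cdots z_m$ is an absorbing cube for every $m$.

Three questions are left open.
\begin{itemize}
\item[--] What is the exact complexity of deciding supernilpotence? In
particular, can (T1) and (T2) be tested in polynomial time, without listing
$M$?
\item[--] What is the true order of growth of $k(|A|,r)$ in \ref{decidable}?
Our bound rests on Ramsey-type theorems and is very large.
\item[--] Is supernilpotence decidable for the clone of all polymorphisms of a
given generalized quasiorder? Such a clone is determined by its translations
\cite{JPR}, but it is not given by finitely many generators, so \ref{main}
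does not apply directly.
\end{itemize}

\end{document}
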